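# Accuracy of the scaling method in convex billiards with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling method extracts many levels of a billiard from one generalized eigenvalue problem, but its accuracy has so far been known only empirically. We prove error bounds for it in convex billiards with corners. In a window of width $\delta$ above the reference wavenumber $k$ no level is spurious, whatever the basis, and no level is lost if the basis is adequate. The error of each level is $O(\delta^3)$ plus a corner term, uniformly in $k$. If the largest angle $\alpha$ exceeds $2\pi/3$, the corner terms of all levels in the window add up to $O(\delta^{2\pi/\alpha})$. For polygons this exponent is optimal, and in the truncated triangle it equals $8/3$. For every convex polygon we also give an explicit adequate basis of $O(k)$ real and $O(\ln^2k)$ evanescent plane waves.

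## I. Introduction

This work determines how accurately the scaling method of Vergini and Saraceno [1] reproduces the Dirichlet levels of a convex billiard with corners. The method needs no root search. It diagonalizes the boundary norm of a trial function together with the derivative of this norm with respect to $k$, and it returns a whole window of levels at once.

Its derivation rests on a Taylor expansion of dilated eigenfunctions at the boundary. At a corner of angle $\alpha$ an eigenfunction generally behaves like $r^{\pi/\alpha}$, so the expansion is in doubt there. Wiersig and Carlo [2] nevertheless obtained long sequences of high levels of the truncated triangle, whose critical angle is $3\pi/4$. They added up to 21 hand-picked evanescent waves, attached to that corner, to about a thousand real plane waves. They retained the usual expansion, which corresponds to a third-order error in the levels.

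Barnett [3,4] explained the method by the quasi-orthogonality of boundary functions and observed the cubic error numerically. The closest rigorous work is that of Barnett and Hassell [5]. They introduced a related method based on the exact Neumann-to-Dirichlet map of a *smooth* star-shaped domain. For it they proved that no levels are missing or spurious and that the error is $O(\delta^2/k+\delta^3)$. They also obtained higher order under a spectral non-concentration assumption. For the scaling method itself, a recent account [6] records that no strict eigenvalue error bounds have been proved.

Berry [7] showed that an evanescent wave is a singular limit of superpositions of real plane waves. Stable approximation by evanescent waves has been established in the disk [8], and general-purpose evanescent bases for polygons are studied numerically in Ref. [9].

We go beyond these results in four respects.

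(i) We prove unconditional error bounds for the original eigenvalue problem of Ref. [1], with a finite basis and with corners allowed.

(ii) We bound the *sum* of the corner errors over the window.

(iii) We show that in polygons an angle above $2\pi/3$ really destroys third-order accuracy, and we find the exact order.

(iv) We replace the hand selection of evanescent waves by a rule that is proved to work in every convex polygon.

Section II states the error bound and constructs the basis. Section III proves the bound and its optimality. Section IV contains the conclusions, and the Appendix supplies three estimates near the boundary.

## II. The scaling method applied to convex billiards

### A. Setting and main result

Let $\Omega\subset\mathbb R^2$ be bounded and convex, with the origin in its interior. Its boundary is a $C^\infty$ curve, or consists of finitely many closed $C^\infty$ arcs meeting at inner angles in $(0,\pi)$. Let $\alpha$ be the largest angle, and put

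$$
\nu=\min\Big(\frac\pi\alpha,\frac53\Big),\qquad
\omega(\delta)=\begin{cases}\delta^{2\pi/\alpha},&\alpha>2\pi/3,\\ \delta^3\ln(1/\delta),&\alpha=2\pi/3,\\ \delta^3,&\alpha<2\pi/3.\end{cases}
$$

Without corners we take $\nu=5/3$ and $\omega=\delta^3$. Unless stated otherwise, constants, including those in $O(\cdot)$ and $\lesssim$, depend only on $\Omega$ and the origin.

A *level* is the square root of an eigenvalue of the Dirichlet operator $H=-\Delta$. We choose units in which the lowest level is at least 2, and fix a reference wavenumber $k\ge1$ that is not a level. The levels above $k$, with multiplicity, are $k_1\le k_2\le\dots$. Those below $k$ carry indices $j\le0$. The eigenfunctions $\phi_j$ are real and orthonormal. For $j\ge1$ put

$$
\varepsilon_j=\ln(k_j/k),\qquad u_j(x)=\phi_j(e^{-\varepsilon_j}x).
$$

Each $u_j$ solves $(\Delta+k^2)u_j=0$ near $\overline\Omega$.

With $n$ the outward normal, write $r_n=x\cdot n$ and $D=x\cdot\nabla$. On the boundary we use

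$$
\langle f,g\rangle=\oint\bar f g\,\frac{dl}{r_n},\qquad \|f\|^2=\langle f,f\rangle .
$$

The product and norm of $L^2(\Omega)$ are $(f,g)$ and $\|f\|_\Omega$.

A *trial space* is a finite-dimensional space of $C^1(\overline\Omega)$ solutions of $(\Delta+k^2)v=0$. The two forms of the scaling method are

$$
F(v)=\|v\|^2,\qquad G(v)=\frac k2\frac{dF}{dk}=\operatorname{Re}\langle v,Dv\rangle .
$$

The form $F$ is positive definite because $k$ is not a level. Let $\gamma_1\le\gamma_2\le\dots$ be the eigenvalues of $G$ relative to $F$. The computed levels above $k$ are

$$
\hat k_m=k\,e^{\hat\varepsilon_m},\qquad \hat\varepsilon_m=-1/\gamma_m\qquad(\gamma_m<0). \tag{1}
$$

We set $\hat k_m=\infty$ if there are fewer than $m$ negative eigenvalues. The customary formula [1,2] is $k(1+\hat\varepsilon_m)$, which differs from (1) by $O(\delta^2/k)$ in a window of width $\delta$.

We call a trial space *adequate* for the window $(k,k+\delta]$ if, for each level $k_j$ in the window, it contains a function $v_j$ with

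$$
\|v_j-u_j\|_{C^1(\overline\Omega)}\le\delta^2\varepsilon_1. \tag{2}
$$

**Theorem 1.** *There are constants $\delta_0,C>0$ with the following property. For every $k$ as above and every $0<\delta\le\delta_0$ there are numbers $\theta_m\ge0$, independent of the trial space, such that*

$$
\sum_m\theta_m\le C\,\omega(\delta)
$$

*and the following statements hold.*

*(a) No spurious levels. For every trial space, $\hat k_m\le k+\delta$ implies $\hat k_m\ge k_m-C\delta^3-\theta_m$.*

*(b) No missing levels. For every adequate trial space, $k_m\le k+\delta$ implies*

$$
|\hat k_m-k_m|\le C\delta^3+\theta_m .
$$

Nothing is assumed about the gaps or multiplicities of the levels.

### B. Selection of the evanescent waves

Let $\Omega$ now be a polygon, contained in a disk of radius $R$. Fix an acute angle $a_0<\pi-\alpha$ such that $\sin a_0<r_n/|V|$ for every side and each of its endpoints $V$. For each side and endpoint, let $\mathbf b$ be the inward unit normal turned by $a_0$ toward the other endpoint. Since $a_0<\pi-\alpha$,

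$$
\mathbf b\cdot(x-V)\ge c\,|x-V|\qquad(x\in\overline\Omega). \tag{3}
$$

The space $\mathcal V_N$ is spanned by two kinds of waves:

- real plane waves in $2M+1$ equally spaced directions, where $M=\lceil1.1\,kR+\sqrt N\rceil$;
- for each side and each of its endpoints, the evanescent waves

$$
\exp\!\Big[k\big(\pm i\sqrt{1+s^2}\,\mathbf b^\perp-s\,\mathbf b\big)\cdot(x-V)\Big],\qquad s=e^{l/\sqrt N},\quad l=-N,\dots,N. \tag{4}
$$

All these waves have modulus at most one in $\Omega$. As in Ref. [2], the evanescent ones propagate almost along a side and decay away from a corner.

**Theorem 2.** *For every level $k_j\in(k,k+1]$ there is $v_j\in\mathcal V_N$, with coefficients of modulus at most $Ck^C$, such that*

$$
\|v_j-u_j\|_{C^1(\overline\Omega)}\le Ck^Ce^{-c\sqrt N}.
$$

*Hence $\mathcal V_N$ is adequate once $N\ge C\ln^2[k/(\delta\varepsilon_1)]$.*

If $\delta$ and $k_1-k$ are bounded below by a fixed power of $1/k$, then $O(\ln^2k)$ evanescent waves suffice. The proof uses a side-by-side plane wave representation, as in the Fokas method [10], and a splitting into corner contributions, familiar from scattering by polygons [11]. Geometric clustering of nodes is the standard source of root-exponential rates [12,13].

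*Proof.* Put $\kappa=k_j$ and $\phi=\phi_j$. It suffices to approximate $\phi$ by the same waves with $\kappa$ in place of $k$. Indeed, the substitution $x\to kx/\kappa$ turns each of them into a basis wave times a factor of modulus at most one, because $\mathbf b\cdot V<0$.

For a side with unit tangent $\mathbf t$ and inward normal $\mathbf m$, let

$$
e_\zeta(z)=\exp[i\kappa(\mathbf t\cos\zeta+\mathbf m\sin\zeta)\cdot z].
$$

Green's formula and Sommerfeld's integral for the Hankel function give, for $x\in\Omega$,

$$
\phi(x)=\frac i{4\pi}\sum_{\rm sides}\int_\Gamma d\zeta\int_{\rm side}e_\zeta(x-y)\,\partial_n\phi(y)\,dl ,
$$

where $\Gamma$ runs from $i\infty$ through $0$ and $\pi$ to $\pi-i\infty$.

On the side, $e_\zeta(x-y)=e_\zeta(x-V)\,e_{-\zeta}(V-y)$. As a function of $y\in\mathbb R^2$, the right-hand member is the same Helmholtz solution for both endpoints $V$. Apply Green's identity in the triangle formed by the side and the origin. The inner integral becomes $\sum_V a_V(\zeta)\,e_\zeta(x-V)$, where

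$$
a_V(\zeta)=\int_{[0,V]}\big(\phi\,\partial_n-\partial_n\phi\big)\,e_{-\zeta}(V-y)\,dl
$$

and $n$ is now the outward normal of the triangle. The function $a_V$ is entire.

In the term belonging to $V$, shift both vertical legs of $\Gamma$ horizontally by $\mp a_0$, so that the decay direction turns from $\mathbf m$ to $\mathbf b$. Put $s=\sinh|\operatorname{Im}\zeta|$. Throughout the shift, the condition $\sin a_0<r_n/|V|$ gives

$$
|e_{-\zeta}(V-y)|\le e^{-c\kappa s|y-V|}\qquad(y\in[0,V]). \tag{5}
$$

Also $e_\zeta(x-V)$ decays exponentially in $s$ for interior $x$, so the shift is legitimate. Thus $\phi$ is a superposition of real plane waves, with density $O(\kappa^C)$, plus finitely many integrals

$$
\int_0^\infty a_V\,w_s(x)\,\frac{ds}{\sqrt{1+s^2}} \tag{6}
$$

with constant prefactors. Here $w_s$ is a wave of the form (4).

Continue the integrand to a narrow sector $|\arg s|\le\vartheta$. There $|\operatorname{Im}\sqrt{1+s^2}|\le|\operatorname{Im}s|$. Hence (3) still gives $|w_s|\le1$, and (5) persists with $|s|$ in place of $s$. Lemma 2(iii) then yields

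$$
|a_V|\lesssim\kappa^C(1+|s|)^{-\nu},\qquad \|w_s\|_{C^1}\lesssim\kappa(1+|s|).
$$

In the variable $\xi=\ln s$, the integrand of (6) is therefore analytic for $|\operatorname{Im}\xi|\le\vartheta$, with $C^1(\overline\Omega)$ norm $\lesssim\kappa^Ce^{-(\nu-1)|\operatorname{Re}\xi|}$. For such an integrand the trapezoidal rule with step $h$ and nodes $|l|\le N$ has error $\lesssim\kappa^C(e^{-2\pi\vartheta/h}+e^{-(\nu-1)Nh})$ [12]. The choice $h=N^{-1/2}$ gives the waves (4) and the stated rate.

For the real part, let $x_0$ be the center of the enclosing disk. Regard a real plane wave of argument $x-x_0$ as a function of its direction angle, and replace it by its trigonometric interpolant at the $2M+1$ nodes. A contour shift by $i/2$ bounds its $l$th Fourier coefficient in $C^1(\overline\Omega)$ by $C\kappa\exp(\kappa R\sinh\frac12-|l|/2)$. Since $\sinh\frac12<0.55$, the interpolation error is $\lesssim\kappa e^{-\sqrt N/2}$. The cardinal functions are bounded by one, so the coefficients are $O(\kappa^C)$. ∎

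## III. Accuracy of the levels

Let $C_1$ be the constant of Lemma 3, and fix $K=\max(2,4C_1)$. We take $\delta_0\le1/K$ and decrease it when needed. Put $\tau=K\delta/k$. Let $J$ be the number of levels in the enlarged window $(k,k+K\delta]$, so that $\varepsilon_j\le\tau$ for $1\le j\le J$.

For $c\in\mathbb C^J$ define

$$
b_j=\frac{c_j}{k_j\sqrt{2\varepsilon_j}},\qquad u=\sum_jb_ju_j .
$$

On the boundary put

$$
g_j=D\phi_j=r_n\partial_n\phi_j,\qquad g=\sum_jb_jg_j,\qquad \tilde g=\sum_j\varepsilon_jb_jg_j ,
$$

$$
\rho=u+\tilde g,\qquad\rho_1=Du-g,\qquad\rho_2=r_n\partial_nu-g .
$$

The three functions $\rho,\rho_1,\rho_2$ are Taylor remainders.

Each $u_j$ has its own dilation. To handle this we use the vectors

$$
b^s_j=b_j\mathbf 1_{\{\varepsilon_j>s\}},\qquad\tilde b^s_j=(\varepsilon_j-s)_+b_j\qquad(0<s\le\tau),
$$

which satisfy

$$
|b^s|\le\frac{|c|}{k\sqrt s},\qquad|\tilde b^s|\le\frac{\sqrt\tau\,|c|}k\le\frac{\tau|c|}{k\sqrt s}. \tag{7}
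$$

### A. The two forms on dilated eigenfunctions

The following formulas isolate the effect of the corners in $\rho$ and $\rho_1$. Let $E=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_J)$.

**Proposition 1.** *We have*

$$
F(u)=c^\dagger Ec+\|\rho\|^2+O(\tau\delta^2)|c|^2,\qquad
G(u)=-|c|^2+\operatorname{Re}\langle\rho,\rho_1\rangle+O(\delta^2)|c|^2. \tag{8}
$$

*Proof.* All matrix estimates are in operator norm. Let $\Lambda=\operatorname{diag}(k_j^2)$ and $L=\Lambda-k^2$, so that $L=O(k\delta)$. For $0\le t\le\tau$ define

$$
U_{ij}(t)=\big(\phi_i,\phi_j(e^{-t}\cdot)\big),\qquad B_{ij}(t)=\big\langle g_i,\phi_j(e^{-t}\cdot)\big\rangle .
$$

In a convex domain, $\|\Phi\|_{H^2}\lesssim\|\Delta\Phi\|_\Omega$ for $\Phi$ in the domain of $H$ [14]. Hence $U''=O(k^2)$.

Pairing $\Delta(|x|^2\phi_j)=4\phi_j+4D\phi_j-k_j^2|x|^2\phi_j$ with $\phi_i$ gives

$$
U'(0)=I+\tfrac14[L,X],\qquad X_{ij}=(\phi_i,|x|^2\phi_j).
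$$

Therefore $U'(t)-I$ and $U(t)-I$ are both $O(k\delta)$.

Green's identity gives the exact relation

$$
B(t)=e^{-2t}U(t)\Lambda-\Lambda U(t). \tag{9}
$$

Differentiating once, we recover Barnett's quasi-orthogonality [4]:

$$
\big(\langle g_i,g_j\rangle\big)=-B'(0)=2\Lambda+O(k^2\delta^2). \tag{10}
$$

Differentiating twice, we obtain

$$
B''=4e^{-2t}(U-U')\Lambda+(e^{-2t}-1)U''\Lambda+[U'',L]=O(k^3\delta).
$$

By Taylor's formula and (7),

$$
\langle\tilde g,\rho\rangle=\int_0^\tau(Eb)^\dagger B''(s)\,\tilde b^s\,ds=O(\tau\delta^2)|c|^2,
$$

$$
\langle\tilde g,\rho_1\rangle=-\int_0^\tau(Eb)^\dagger B''(s)\,b^s\,ds=O(\delta^2)|c|^2 .
$$

By (10), $\|\tilde g\|^2=c^\dagger Ec+O(\tau\delta^2)|c|^2$. Expanding $F(u)=\|\rho-\tilde g\|^2$ proves the first formula.

For the second, (9) gives $\langle g_i,u_j\rangle=-L_{ii}U_{ij}(\varepsilon_j)$. Hence

$$
\langle g,u\rangle=-\sum_jL_{jj}(1+\varepsilon_j)|b_j|^2-\int_0^\tau(Lb)^\dagger\big(U'(s)-I\big)b^s\,ds .
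$$

Here $L_{jj}|b_j|^2=|c_j|^2(1-e^{-2\varepsilon_j})/(2\varepsilon_j)$ and $|Lb|\lesssim k\sqrt\tau|c|$. It follows that

$$
\langle g,u\rangle=-|c|^2+O(\delta^2)|c|^2. \tag{11}
$$

Finally, $G(u)=\operatorname{Re}\big[\langle u,g\rangle+\langle\rho,\rho_1\rangle-\langle\tilde g,\rho_1\rangle\big]$. ∎

### B. The corner contribution

**Proposition 2.** *There is a matrix $P\ge0$ with $\operatorname{tr}P\lesssim\omega(\delta)/k$ such that*

$$
\|\rho\|^2+\tau^2\|\rho_1\|^2+\tau^2\|\rho_2\|^2+\tau\sum_V|u(V)|^2\le C\frac{\delta^3}k|c|^2+c^\dagger Pc, \tag{12}
$$

*where $V$ runs over the corners.*

*Proof.* Taylor's formula gives

$$
\rho=\int_0^\tau\sum_j\tilde b^s_j\,(D^2\phi_j)(e^{-s}x)\,ds,\qquad
\rho_1=-\int_0^\tau\sum_jb_j^s\,(D^2\phi_j)(e^{-s}x)\,ds. \tag{13}
$$

The function $\rho_2$ has the same form as $\rho_1$, with another bounded combination of first and second derivatives. By (7), each of $\rho,\tau\rho_1,\tau\rho_2$ thus equals

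$$
\tau\int_0^\tau T_sM_s\,c\,ds,\qquad\|M_s\|\le\frac1{k\sqrt s}.
$$

Here $M_s$ is diagonal, and $T_s$ maps a coefficient vector to such a combination of derivatives evaluated at $e^{-s}x$, $x\in\partial\Omega$.

Let $r(x)$ be the distance to the nearest corner. Split $T_s=T_s^0+T_s^1$ by restricting to $r\ge1/k$ and to $r<1/k$. Lemma 2(i) gives $\|T_s^0\|\lesssim k^2$. This part therefore has operator norm $\lesssim k\tau^{3/2}$, whose square is $\lesssim\delta^3/k$.

For the other part we use the Hilbert–Schmidt norm. Lemma 2(ii) and (A4) give

$$
\|T^1_s\|_{\rm HS}^2\lesssim k^5\int_0^{1/k}[k(r+s)]^{2\nu-4}dr\lesssim k^4\ell(ks),\qquad\ell(\sigma)=\int_\sigma^2t^{2\nu-4}dt .
$$

Since $\nu>1$, we have $\int_0^\tau\sqrt{\ell(ks)/s}\,ds\lesssim\sqrt{\tau\ell(\delta)}$. The corner part therefore has squared Hilbert–Schmidt norm $\lesssim\delta^3\ell(\delta)/k\lesssim\omega(\delta)/k$.

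Finally, $u(V)=-\int_0^\tau\sum_jb^s_j(D\phi_j)(e^{-s}V)\,ds$. By Lemma 2(ii),

$$
|u(V)|\lesssim|c|\int_0^\tau k^{3/2}(ks)^{\nu-1}\frac{ds}{k\sqrt s}\lesssim\delta^{\nu-1/2}|c| .
$$

So $\tau|u(V)|^2$ is a form of rank at most one and of trace $\lesssim\delta^{2\nu}/k\lesssim\omega(\delta)/k$. Let $P$ be the sum of these forms and of the three corner parts. ∎

### C. Counting the levels: proof of Theorem 1

Put $Q_\varepsilon=F+\varepsilon G$. By the min-max principle, $\hat\varepsilon_m<\varepsilon$ exactly when $Q_\varepsilon$ is negative definite on an $m$-dimensional subspace of the trial space.

Let $Z=C(\delta^3k^{-1}I+P)$, with $C$ large enough for the estimates below. Propositions 1 and 2 give

$$
\big|Q_\varepsilon(u)-c^\dagger(E-\varepsilon)c\big|\le\tfrac12\,c^\dagger Zc\qquad(0<\varepsilon\le\tau). \tag{14}
$$

With (10) they also give $\|u\|\lesssim\sqrt\tau|c|$ and $\|Du\|\lesssim|c|/\sqrt{\varepsilon_1}$. We write $\lambda_m$ for the $m$th smallest eigenvalue of a matrix.

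*Upper bound.* Let the trial space be adequate, and let $J_0$ be the number of levels in $(k,k+\delta]$. For $c$ supported on the first $J_0$ indices, put $v=\sum b_jv_j$. Since $J_0\lesssim k^2$, condition (2) gives $\|v-u\|_{C^1}\lesssim\delta^2\sqrt{\varepsilon_1}|c|$. Hence

$$
|F(v)-F(u)|\lesssim\tau\delta^2|c|^2,\qquad|G(v)-G(u)|\lesssim\delta^2|c|^2, \tag{15}
$$

and so $Q_\varepsilon(v)\le c^\dagger(E+Z-\varepsilon)c$.

Let $(E+Z)_0$ be the leading $J_0\times J_0$ block. Its eigenvalues are at most $(\delta+C\omega(\delta))/k$, which is less than $\tau$ for small $\delta_0$. We may therefore take $\varepsilon$ just above any of them, and conclude that

$$
\hat\varepsilon_m\le\lambda_m\big((E+Z)_0\big)\qquad(m\le J_0). \tag{16}
$$

*Lower bound.* Let the trial space now be arbitrary. Write $q(v)=\|\nabla v\|_\Omega^2-k^2\|v\|^2_\Omega$. On the boundary $D=r_n\partial_n+r_t\partial_l$, where $r_t$ is the tangential component of $x$. Integration by parts on each arc gives

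$$
G(v)=q(v)+\langle v,\beta v\rangle+\sum_Vc_V|v(V)|^2, \tag{17}
$$

where $\beta=-\frac12r_n\partial_l(r_t/r_n)$ is bounded. For the relation between the scaling method and the Dirichlet-to-Neumann map in smooth domains, see Ref. [5].

The signs of the $c_V$ are decisive. If $\psi$ is the counterclockwise angle from $x$ to $n$, then $r_t/r_n=-\tan\psi$. So $c_V$ is half the jump of $\tan\psi$ at $V$, which is positive by convexity. Let $Q^0_\varepsilon\le Q_\varepsilon$ be the form obtained by dropping the corner sum.

By (11), the matrix $\langle g_i,u_j\rangle$ is invertible. Every trial function thus has a unique decomposition

$$
v=u+y,\qquad\langle g_j,y\rangle=0\quad(1\le j\le J).
$$

Suppose that $\varepsilon\le\delta/k$. Lemma 3 with $\eta=K\delta$ gives $\varepsilon q(y)\ge-\frac14\|y\|^2$. Hence $Q^0_\varepsilon(y)\ge\frac12\|y\|^2$ for small $\delta_0$.

Since $y$ is orthogonal to $g$ and $\tilde g$, the cross term in $Q_\varepsilon^0(u+y)$ is

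$$
2\operatorname{Re}\langle u+\varepsilon r_n\partial_nu+\varepsilon\beta u,\,y\rangle
=2\operatorname{Re}\langle\rho+\varepsilon\rho_2+\varepsilon\beta u,\,y\rangle .
$$

Consequently,

$$
\begin{aligned}
Q_\varepsilon(v)&\ge Q_\varepsilon(u)-\varepsilon\sum_Vc_V|u(V)|^2-4\|\rho+\varepsilon\rho_2+\varepsilon\beta u\|^2+\tfrac14\|y\|^2\\
&\ge c^\dagger(E-Z-\varepsilon)c+\tfrac14\|y\|^2 .
\end{aligned} \tag{18}
$$

The last step uses (12), (14) and $\varepsilon^2\|u\|^2\lesssim\tau^3|c|^2$.

If $\hat k_m\le k+\delta$, take $\varepsilon=\hat\varepsilon_m\le\delta/k$. Then $Q_\varepsilon\le0$ on an $m$-dimensional space. By (18), the map $v\mapsto c$ is injective on this space. Hence $m\le J$ and

$$
\hat\varepsilon_m\ge\lambda_m(E-Z). \tag{19}
$$

*Summation.* The multiple of the identity in $Z$ shifts every eigenvalue by $C\delta^3/k$. The remaining shifts are

$$
\varepsilon_m-\lambda_m(E-CP)\quad(m\le J),\qquad\lambda_m\big((E+CP)_0\big)-\varepsilon_m\quad(m\le J_0).
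$$

They are nonnegative because $P\ge0$. Taking traces shows that each family sums to at most $C\operatorname{tr}P$. Let $\theta_m$ be a suitable constant times $k$ times the sum of the two shifts, an undefined shift being counted as zero.

Then (19) gives (a), and (16) gives the upper bound in (b). The lower bound in (b) follows from (a) if $\hat k_m\le k+\delta$, and it is trivial otherwise. ∎

The restriction to levels *above* $k$ is necessary. For a wave (4) one has $q\gtrsim1$ and $F\lesssim1/(ks)$ as $s\to\infty$, so $G/F\to+\infty$ by (17). Rapidly decaying waves therefore produce values $ke^{-1/\gamma}$ arbitrarily close below $k$, where there is no level.

### D. Optimality of the exponent

Let $\Omega$ be a polygon with $\alpha>2\pi/3$, so that $\nu=\pi/\alpha<3/2$. At a corner $V$ of angle $\alpha$, the Fourier–Bessel expansion of an eigenfunction reads

$$
\phi(V+z)=A_V\,\sigma(z)+o(|z|^\nu),\qquad\sigma=r^\nu\sin\nu\varphi ,
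$$

and it may be differentiated. Call a level *diffractive* if one of its eigenfunctions has $A_V\ne0$ at such a corner.

The coefficient $A_V$ is proportional to the integral of $\phi\sin\nu\varphi$ over a small arc around $V$. The ground state is positive, hence diffractive. There are infinitely many diffractive levels. Otherwise a function $\chi(r)\sin\nu\varphi$, supported in a small annular sector, would be a finite sum of eigenfunctions, which contradicts analyticity.

**Theorem 3.** *Let $\kappa$ be a diffractive level and let $k=\kappa-\delta$. There is $c_\kappa>0$ such that, for all small $\delta$ and every adequate trial space,*

$$
c_\kappa\,\delta^{2\pi/\alpha}\le\kappa-\hat k_1\le C\,\delta^{2\pi/\alpha}.
$$

*Proof.* For small $\delta$ we have $k_1=\kappa$, and the upper bound is Theorem 1. For the lower bound, constants may depend on $\kappa$. Let $c$ be the unit vector that selects an eigenfunction $\phi_j$ of this level with some $A_V\ne0$. Put $\varepsilon=\varepsilon_1$ and $b=(2\kappa^2\varepsilon)^{-1/2}$. By (8) and (15), the corresponding trial function satisfies

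$$
Q_\varepsilon(v)=\|\rho\|^2+\varepsilon\operatorname{Re}\langle\rho,\rho_1\rangle+O(\varepsilon^3),\qquad G(v)=-1+o(1).
$$

Consider a side leaving a corner $V$ of angle $\alpha$ in the direction $\mathbf e$, and write $x=V+\varepsilon y\,\mathbf e$. Define

$$
Y(y,t)=\sigma(y\mathbf e-tV)+t\,V\cdot\nabla\sigma(y\mathbf e).
$$

For fixed $y>0$, as $\varepsilon\to0$,

$$
\frac\rho{b\varepsilon^\nu}\to A_V\,Y(y,1),\qquad\frac{\varepsilon\rho_1}{b\varepsilon^\nu}\to-A_V\,\partial_tY(y,1).
$$

At corners of smaller angle both limits vanish. By (13) and Lemma 2, both quotients are $O((1+y)^{\nu-2})$. This is square integrable because $\nu<3/2$, so dominated convergence applies.

The function $Y$ is homogeneous of degree $\nu$. Hence $\int_0^\infty Y(y,t)^2dy=t^{2\nu+1}I_0$, and $I_0>0$ because $Y(0,1)=\sigma(-V)>0$. At $t=1$ it follows that

$$
\int_0^\infty\big(Y^2-Y\partial_tY\big)\,dy=\big(\tfrac12-\nu\big)I_0<0 .
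$$

All contributing corners and sides enter with this sign. Thus $Q_\varepsilon(v)=-c'\varepsilon^{2\nu}(1+o(1))$ with $c'>0$, and

$$
\hat\varepsilon_1\le-\frac{F(v)}{G(v)}=\varepsilon-\frac{Q_\varepsilon(v)}{G(v)}=\varepsilon-c'\varepsilon^{2\nu}(1+o(1)).\qquad∎
$$

### E. The truncated triangle

For the billiard of Ref. [2] we have $\alpha=3\pi/4$ and $\omega(\delta)=\delta^{8/3}$. By Theorem 3, the third-order accuracy suggested by the expansion used there fails at infinitely many levels, however many waves are added to an adequate basis.

Theorem 1 shows why the method is nevertheless successful. The mean spacing of the levels is of order $1/k$. With an adequate basis, such as that of Theorem 2, we obtain two conclusions.

- If $\delta=o(k^{-3/8})$, every level in the window is found with an error $o(1/k)$.
- If $\delta=o(k^{-1/3})$, then for each fixed $\eta>0$ at most $O(k^{1/9}/\eta)$ levels in the window have an error above $\eta/k$.

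## IV. Conclusion

We have proved that the scaling method gives a complete and correctly numbered list of the levels just above the reference wavenumber in convex billiards with corners. Angles below $2\pi/3$ leave its third-order accuracy intact. A larger angle lowers the order to $2\pi/\alpha$, but the corner errors of the whole window together obey the same bound as a single one. In polygons, $O(\ln^2k)$ explicitly given evanescent waves supply what the real plane waves lack.

The theorems assume exact boundary integrals and exact arithmetic, and we have not evaluated the constants. Part (a) of Theorem 1 applies to any subspace retained after a numerical truncation, while part (b) requires that this subspace remain adequate. We give no explicit basis for curved boundaries, and we make no claim about the limiting spectral statistics.

## Appendix: Estimates near the boundary

Let $d(x)$ be the distance to $\partial\Omega$. Put $W=(1+kd)^{-2}$ and $\mathcal R=(H-k^2-ik)^{-1}$. A *cluster* is a linear combination of eigenfunctions with $|k_j-k|\le1$.

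**Lemma 1.** *We have $\|W\mathcal RW\|\lesssim k^{-2}$ on $L^2(\Omega)$. Every cluster satisfies $\|W\Phi\|_\Omega\lesssim k^{-1/2}\|\Phi\|_\Omega$.*

*Proof.* We use multipliers of Rellich–Morawetz type [15]. Let $w=\mathcal Rf$, which lies in $H^2\cap H_0^1$, and put

$$
\mathcal M=\int|f|\,(|\nabla w|+k|w|).
$$

The imaginary and real parts of the equation paired with $w$ give $k^2\|w\|_\Omega^2+\|\nabla w\|^2_\Omega\lesssim\mathcal M$. For a smooth real vector field $\mathbf X$,

$$
\begin{aligned}
&\operatorname{Re}\int(f+ikw)\big(2\mathbf X\cdot\nabla\bar w+\bar w\operatorname{div}\mathbf X\big)\\
&\quad=2\operatorname{Re}\int\partial_iX_j\,\partial_iw\,\partial_j\bar w-\frac12\int|w|^2\Delta\operatorname{div}\mathbf X-\oint\mathbf X\cdot n\,|\partial_nw|^2dl .
\end{aligned} \tag{A1}
$$

The choice $\mathbf X=x$ gives $\oint|\partial_nw|^2dl\lesssim\mathcal M$.

For each boundary arc there is a smooth function $h\ge0$ on $\overline\Omega$ that vanishes on the arc and satisfies $|\nabla h|^2=1+O(h)$. To construct it, take the signed distance to a slight prolongation of the arc, and glue it to a positive constant away from the arc. It is nonnegative because the angles are below $\pi$.

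Put $p=1+kh$ and $\mathbf X=-\nabla h/p$. Then

$$
\partial_iX_j=kp^{-2}\partial_ih\,\partial_jh+O(1),\qquad\Delta\operatorname{div}\mathbf X=6k^3p^{-4}+O(k^2).
$$

So (A1) gives

$$
2k\int p^{-2}|\nabla h\cdot\nabla w|^2-3k^3\int p^{-4}|w|^2\le C\mathcal M. \tag{A2}
$$

Expanding $\int p^{-2}|\nabla h\cdot\nabla w-\frac{3k}{2p}w|^2\ge0$ and integrating by parts yields the Hardy inequality

$$
\int p^{-2}|\nabla h\cdot\nabla w|^2\ge\frac94k^2\int p^{-4}|w|^2-Ck\|w\|_\Omega^2. \tag{A3}
$$

Since $9/2>3$, inequalities (A2) and (A3) give $k^3\int p^{-4}|w|^2\lesssim\mathcal M$. The smallest of the functions $h$ is $\lesssim d$, so summing over the arcs gives $k^3\|Ww\|_\Omega^2\lesssim\mathcal M$.

Now take $f=Wf_0$. Pairing the equation with $W^2w$ and using $|\nabla W|\le2kW$, we get

$$
\|W\nabla w\|_\Omega\lesssim k\|Ww\|_\Omega+k^{-1}\|f_0\|_\Omega .
$$

Hence $k^3\|Ww\|_\Omega^2\lesssim k\|f_0\|_\Omega\|Ww\|_\Omega+k^{-1}\|f_0\|_\Omega^2$, which proves the first claim.

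The projector $\Pi$ onto clusters satisfies $\Pi\le Ck\operatorname{Im}\mathcal R$. Thus $\|W\Pi\|^2=\|W\Pi W\|\lesssim1/k$, which is the second claim. ∎

By convexity, $d(e^{-s}x)\gtrsim s$ for $x\in\partial\Omega$ and $0\le s\le1$. The distance $r$ to the corners therefore obeys

$$
r(e^{-s}x)\asymp r(x)+s. \tag{A4}
$$

**Lemma 2.** *Let $\Phi$ be a cluster with $\|\Phi\|_\Omega=1$.*

*(i) For $0\le s\le1/k$,*

$$
\int_{\partial\Omega\cap\{r\ge1/k\}}\big(|\nabla^2\Phi|+k|\nabla\Phi|\big)^2(e^{-s}x)\,dl\lesssim k^4 .
$$

*(ii) Where $r\lesssim1/k$, we have $|\nabla^l\Phi|\lesssim k^{l+1/2}(kr)^{\nu-l}$ for $l=0,1,2$. In particular $\Phi\in C^1(\overline\Omega)$.*

*(iii) In a polygon, $|\nabla^l\Phi|\lesssim k^{l+1}(kr)^{\nu-l}$ everywhere, for $l=0,1$.*

*Proof.* If $\Phi=\sum c_j\phi_j$, then $\Psi(y,t)=\sum c_j\phi_j(y)\cosh k_jt$ is harmonic in $\Omega\times\mathbb R$ and vanishes on the lateral boundary. For $|t|\lesssim1/k$, each slice $\Psi(\cdot,t)$ is a cluster of bounded norm.

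Where $r(y)\gtrsim1/k$, the interior and boundary estimates for harmonic functions [16], rescaled to a ball of radius $c/k$, give

$$
|\nabla^l\Phi(y)|^2\lesssim k^{2l+3}\int_{B((y,0),\,c/k)}|\Psi|^2. \tag{A5}
$$

The integral is over the part of the ball inside $\Omega\times\mathbb R$. Integrate (A5) along the curve $e^{-s}\partial\Omega$. The overlap of the balls, the integration in $t$ and Lemma 1 each contribute a factor $1/k$. This proves (i).

Extended by zero, $|\Psi|$ is subharmonic, so (A5) with $l=0$ also holds near the corners. With Lemma 1 this gives $|\Phi|\lesssim\sqrt k$ where $d\lesssim1/k$. The same bound holds for the cluster $k^{-2}\Delta\Phi$.

By convexity, $\Omega\cap B(V,C/k)$ lies in a sector of radius $C/k$ and opening $\pi/\nu$. By the maximum principle, $|\Phi|/\sqrt k$ is bounded there by a constant times the sum of two functions. One is the harmonic measure of the circular arc of the sector. The other is the solution of $-\Delta T=k^2$ in the sector with zero boundary values. Both are $O((kr)^\nu)$ because $\nu<2$. This proves (ii) for $l=0$, also for each slice of $\Psi$. The local estimates on balls of radius $c\,r(y)$ then give $l=1,2$.

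Statement (iii) follows from (ii) near the corners, and from (A5) with $\|\Psi(\cdot,t)\|_\Omega\lesssim1$ elsewhere. ∎

**Lemma 3.** *There is a constant $C_1$ with the following property. Let $0<\eta\le1$, and let $y\in C^1(\overline\Omega)$ solve $(\Delta+k^2)y=0$. If $\langle g_j,y\rangle=0$ for all levels $k_j\in(k,k+\eta]$, then*

$$
q(y)\ge-C_1\,k\,\|y\|^2/\eta .
$$

*Proof.* Let $z\in H^1(\Omega)$ solve $\Delta z=k^2z$ with the boundary values of $y$. Then $(-\Delta+2k^2)|z|^2\le0$.

Test this inequality against $\Theta(d)=e^{kd}-e^{-2kd}$. We have

$$
\Theta(0)=0,\qquad\Theta'(0)=3k,\qquad\Theta'>0,\qquad2k^2\Theta-\Theta''\ge k^2e^{kd}.
$$

Also $\Delta d\le0$, because $d$ is concave. Therefore $k^2\int e^{kd}|z|^2\le3k\oint|y|^2dl$, and so $\|W^{-1}z\|^2_\Omega\lesssim\|y\|^2/k$. Lemma 1 now gives

$$
|(z,\mathcal Rz)|\lesssim k^{-3}\|y\|^2. \tag{A6}
$$

Put $z_j=(\phi_j,z)$ and $t_j=k_j^2-k^2$. Since $y-z=2k^2(H-k^2)^{-1}z$,

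$$
q(y)=q(z)-4k^4\sum_j\frac{|z_j|^2}{t_j},\qquad q(z)\ge-k^2\|z\|_\Omega^2\ge-Ck\|y\|^2 .
$$

Green's identity gives $(k_j^2+k^2)z_j=-\langle g_j,y\rangle$. So $z_j=0$ unless $t_j<0$ or $t_j\ge2k\eta$. For all such $t$,

$$
\frac1t=\frac t{t^2+k^2}+\frac{k^2}{t(t^2+k^2)}\le\frac t{t^2+k^2}+\frac1{2\eta}\,\frac k{t^2+k^2}.
$$

The sum is therefore at most $\operatorname{Re}(z,\mathcal Rz)+(2\eta)^{-1}\operatorname{Im}(z,\mathcal Rz)$, and (A6) completes the proof. ∎
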